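# A short proof of the Gröbner fan theorem over Noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markwig and Ren proved that the Gröbner cones of an $x$-homogeneous ideal in $R[[t]][x]$ form a rational polyhedral fan. We give a proof consisting of one elementary lemma and four short steps. It needs no theory of standard bases and no theorem on recession fans. It works over every Noetherian ring and for any number of power series variables. We also show that over $\mathbb Z$ the fan need not be the normal fan of a polyhedron, so the state polytope argument used over fields cannot prove the theorem.

## 1. Introduction

Let $R$ be a commutative Noetherian ring. Let $I\subseteq R[[t]][x_1,\dots,x_n]$ be an *$x$-homogeneous* ideal, that is, one generated by elements homogeneous in $x$.

For $w=(w_0,\dots,w_n)\in\mathbb R_{<0}\times\mathbb R^n$, give $t$ the weight $w_0$ and $x_i$ the weight $w_i$. Let $\operatorname{in}_w f$ be the sum of the terms of $f$ of maximal weight, and let $\operatorname{in}_w(I)\subseteq R[t,x]$ be the ideal generated by all $\operatorname{in}_w f$ with $f\in I$. Put
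$$C_w(I)=\overline{\{v\in\mathbb R_{<0}\times\mathbb R^n:\operatorname{in}_v(I)=\operatorname{in}_w(I)\}},\qquad C_w^0(I)=C_w(I)\cap(\{0\}\times\mathbb R^n).$$

A *rational polyhedral fan* is a finite set of rational polyhedral cones, closed under taking faces, in which any two cones meet in a common face.

**Theorem 1** (Markwig–Ren [MR, Theorem 3.19]). *The cones $C_w(I)$ and $C_w^0(I)$, for $w\in\mathbb R_{<0}\times\mathbb R^n$, form a rational polyhedral fan $\Sigma(I)$ with support $\mathbb R_{\le0}\times\mathbb R^n$.*

### Previous work

For polynomial rings over a field, the Gröbner fan goes back to Mora–Robbiano [MoR] and Bayer–Morrison [BM]. The fan axioms are proved by Sturmfels [S] and Fukuda–Jensen–Thomas [FJT]. Bahloul and Takayama [BT] treat power series over a field. Maclagan [M] gives a determinantal proof of the analogous statement over a valued field.

For coefficient rings, the only proof I know is that of [MR]; see also Ren's thesis [Re]. It assumes in addition that linear equations over $R$ can be solved algorithmically. It passes through fifteen intermediate statements and has two substantial external inputs:

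- the theory of standard bases in $R[[t]][x]$ due to Markwig, Ren and Wienand [MRW], including determinate division, weak division, a criterion for changing the monomial order, and reduced standard bases;
- the theorem of Burgos Gil and Sombra [BS] that the recession cones of a complete polyhedral complex form a fan.

### What is new

The main contribution is a much shorter proof that uses neither input. Three changes make this possible.

1. Initial ideals are taken in $R[[t]][x]$ itself. Weights with $w_0=0$ are then handled by the same argument as all other weights, which removes the need for [BS].
2. The division theorems are replaced by one weak statement, Lemma 3, which involves no quotients and no units. Generic weights take the place of monomial orders.
3. The criterion for changing the order is replaced by a short symmetry argument in Step 1.

Apart from basic facts about polyhedral cones, we use only the Hilbert basis theorem, Dickson's lemma and Krull's intersection theorem.

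The proof yields a stronger statement, Theorem 2. It has no computability hypothesis, it allows several variables $t_j$, and it describes the boundary cones by initial ideals. Proposition 4 gives the example over $\mathbb Z$, which I have not seen elsewhere. The algorithms of [MR] are not addressed here.

Several ideas are borrowed, although all are proved below.

- The elements $g_i$ in Step 1 are essentially a reduced standard basis. Reading a cone from such a basis, and the subtraction in Step 3(c), are as in [S, FJT, MR].
- Incomparability of monomial initial ideals is classical over fields; see for example [M, Proposition 3.5].
- Step 2 condenses the Noetherian pigeonhole argument of [S, Theorem 1.2].
- Weight zero on power series variables is allowed, over fields, in [BT].

## 2. Setting and one lemma

Put
$$S=R[[t_1,\dots,t_m]][x_1,\dots,x_n],\qquad H=\mathbb R_{\le0}^m\times\mathbb R^n .$$
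A reader interested only in Theorem 1 may take $m=1$. The ring $S$ is Noetherian by the Hilbert basis theorem. Write $S_d$ for its part of $x$-degree $d$.

The *terms* of $f\in S$ are the nonzero summands $\tau=c\,t^ax^b$ of its expansion, coefficients included. For $w\in H$, the weight of $\tau$ is $w(\tau)=w\cdot(a,b)$. We say that $f$ *avoids* an ideal $L$ if no term of $f$ lies in $L$.

Call a term of $f$ a *corner* if its monomial is not a monomial in $t$ times the monomial of another term of $f$. For $m=1$, these are the terms of lowest order in $t$, one for each $x^b$ that occurs. In general there are finitely many corners, by Dickson's lemma.

Multiplication by $t_j$ does not increase weight. So for $f\ne0$ and $w\in H$, the maximal weight of a term of $f$ is attained at a corner. Let $\operatorname{in}_wf\in S$ be the sum of all terms of that weight. Then:

**(F1)** *A term of $f$ occurs in $\operatorname{in}_w f$ exactly when its monomial is that of a corner of maximal weight times a possibly empty product of variables $t_j$ of weight zero.*

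For an ideal $J\subseteq S$, let $J_w$ be the ideal **of $S$** generated by all $\operatorname{in}_wf$ with $0\neq f\in J$.

**(F2)** *Every nonzero $w$-homogeneous component of an element of $J_w$ equals $\operatorname{in}_wf$ for some $f\in J$.*

Indeed, the component of weight $\lambda$ of $\sum q_i\operatorname{in}_wf_i$ is $\sum q_i'\operatorname{in}_wf_i$, where $q_i'$ is the component of $q_i$ of the complementary weight. If this sum is nonzero, it equals $\operatorname{in}_w(\sum q_i'f_i)$.

Call $u\in H$ *generic* if its coordinates are linearly independent over $\mathbb Q$. Generic weights are dense in $H$. For generic $u$, every $t_j$ has negative weight and distinct monomials have distinct weights. In particular, $\operatorname{in}_uf$ is a single corner of $f$.

**Theorem 2.** *Let $I\subseteq S$ be an $x$-homogeneous ideal. Call $v,w\in H$ equivalent if $I_v=I_w$ and they give weight zero to the same variables $t_j$. Then the equivalence classes are the relative interiors of the cones of a rational polyhedral fan with support $H$.*

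**Lemma 3.** *Let $J\subseteq S$ be an $x$-homogeneous ideal and let $u$ be generic. Every $f\in S$ is congruent modulo $J$ to some $r$ that avoids $J_u$. If $f$ lies in $S_d$ and all its terms have $u$-weight less than $\lambda$, then $r$ can be chosen with these two properties as well.*

*Proof.* Treating each $x$-degree separately, assume $f\in S_d$. Only finitely many monomials of $S_d$ have weight above a given bound. So we can list all of them as $\mu_1,\mu_2,\dots$ in order of decreasing weight.

Define $h_1,h_2,\ldots\in J\cap S_d$ successively. If $f-h_1-\dots-h_{k-1}$ has a term with monomial $\mu_k$ and this term lies in $J_u$, choose $h_k$ with $\operatorname{in}_uh_k$ equal to that term. This is possible by (F2) and the $x$-homogeneity of $J$. Otherwise put $h_k=0$.

Since $h_k$ involves only $\mu_k,\mu_{k+1},\dots$, the sum $h=\sum h_k$ converges $(t)$-adically. By construction, $r=f-h$ avoids $J_u$ and satisfies the weight bound.

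It remains to see that $h\in J$. The module $M=S_d/(J\cap S_d)$ is finitely generated over the Noetherian ring $R[[t]]$, whose Jacobson radical contains $(t)$. Krull's intersection theorem [AM, Corollary 10.19] gives $\bigcap_N(t)^NM=0$. The class of $h$ lies in this intersection, so $h\in J$. ∎

## 3. Proof of Theorem 2

Call $I_u$ a *leading ideal* when $u$ is generic.

### Step 1. Each leading ideal has a polyhedral chamber

For each leading ideal $L$, fix a generic $u$ with $L=I_u$. Fix finitely many terms $\tau_i=\operatorname{in}_uf_i$ that generate $L$, with $f_i\in I$ homogeneous in $x$. Apply Lemma 3 to $f_i-\tau_i$ and the ideal $I$, obtaining $r_i$. Then $g_i=\tau_i+r_i$ is an $x$-homogeneous element of $I$, and
$$\operatorname{in}_ug_i=\tau_i,\qquad \tau_i\text{ is the only term of }g_i\text{ that lies in }L. \tag{1}$$

Define the *chamber*
$$C_L=\{w\in H:\ \tau_i\text{ is a term of }\operatorname{in}_wg_i\text{ for all }i\}.$$
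It contains $u$. It is the rational polyhedral cone given by the finitely many inequalities
$$w(t_j)\le0,\qquad w(\sigma)\le w(\tau_i)\quad(\sigma\text{ a corner of }g_i). \tag{2}$$

For generic $v$, the form $\operatorname{in}_vg_i$ is a single term of $g_i$ and lies in $I_v$. Hence (1) gives
$$I_v\subseteq L\ \Longrightarrow\ v\in C_L\ \Longrightarrow\ L\subseteq I_v .$$
Since $L$ and $v$ are arbitrary, no leading ideal properly contains another. The last inclusion is therefore an equality too, and we obtain
$$v\in C_L\iff I_v=L\qquad\text{for generic }v. \tag{3}$$

### Step 2. There are finitely many chambers, and they cover $H$

Suppose there are infinitely many leading ideals. As $S$ is Noetherian, we can choose an ideal $J$ that is maximal among the ideals contained in infinitely many leading ideals.

Take a leading ideal $L\supsetneq J$. One of its generators $\tau_i$ is not in $J$, so $g_i$ avoids $J$ by (1). But every leading ideal contains one of the finitely many corners of $g_i$. So for some corner $\sigma$, infinitely many leading ideals contain $J+(\sigma)\supsetneq J$. This contradicts maximality.

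The union of the chambers is therefore closed. By (3) it contains every generic weight, so it equals $H$.

### Step 3. The initial ideals on a chamber

Fix $L$, with $u,\tau_i,g_i$ as in Step 1, and let $w$ be any point of $C_L$.

**(a)** *No nonzero element of $I_w$ avoids $L$.*

By (F2), it suffices to consider $\operatorname{in}_wf$ with $0\ne f\in I$. For $\varepsilon>0$, the weight $v=w+\varepsilon u$ lies in $C_L$, and it is generic for all but countably many $\varepsilon$. For such $\varepsilon$ we have $\operatorname{in}_vf\in L$ by (3). If $\varepsilon$ is also small, then $\operatorname{in}_vf$ is a term of $\operatorname{in}_wf$, because $f$ has finitely many corners.

**(b)** *The forms $\operatorname{in}_wg_i$ generate $I_w$.*

They generate an $x$-homogeneous ideal $J\subseteq I_w$. We have $L\subseteq J_u$, because $\operatorname{in}_u\operatorname{in}_wg_i=\tau_i$. By Lemma 3, each element of $I_w$ is congruent modulo $J$ to some $r$ that avoids $L$. Then $r\in I_w$, so $r=0$ by (a).

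**(c)** *For $v\in H$, we have $I_v=I_w$ if and only if $\operatorname{in}_vg_i=\operatorname{in}_wg_i$ for all $i$. In that case $v\in C_L$.*

If the forms agree, then $v\in C_L$ by definition, and $I_v=I_w$ by (b). Conversely, suppose $I_v=I_w$. By (a), $\operatorname{in}_vg_i$ has a term in $L$, and by (1) this term is $\tau_i$. So $\tau_i$ cancels in $\operatorname{in}_vg_i-\operatorname{in}_wg_i$. This difference lies in $I_w$ and avoids $L$, so it is zero by (a).

### Step 4. The faces of the chambers form a fan

Let $w\in C_L$. The inequalities (2) that are tight at $w$ record which $t_j$ have weight zero and which corners of each $g_i$ have maximal weight. By (F1), this is the same information as the set of $t_j$ of weight zero together with the forms $\operatorname{in}_wg_i$.

By (c), the equivalence class $[w]$ therefore consists of the points of $C_L$ at which exactly the same inequalities are tight. In other words,
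$$[w]\text{ is the relative interior of the smallest face of }C_L\text{ containing }w. \tag{4}$$

Let $\Phi$ be the set of all faces of all chambers. It consists of rational polyhedral cones and is closed under taking faces. By Step 2 it is finite and has support $H$. By (4), the relative interiors of its cones are the equivalence classes.

Finally, let $F,F'\in\Phi$, and choose $w$ in the relative interior of the convex set $F\cap F'$. By (4), $\overline{[w]}$ is a face of both $F$ and $F'$. A face of $F$ that contains a relative interior point of a convex subset of $F$ contains that whole subset. Hence $F\cap F'=\overline{[w]}$, which is a common face. ∎

## 4. Proof of Theorem 1

Take $m=1$ and write $B=\{0\}\times\mathbb R^n$. We check that $\Sigma(I)$ is the fan $\Phi$ just constructed.

For $w_0<0$, we have $I_w=\operatorname{in}_w(I)\,S$ by definition, and $\operatorname{in}_w(I)=I_w\cap R[t,x]$ by (F2). The two ideals determine each other, so $C_w(I)=\overline{[w]}$. Thus the cones $C_w(I)$ are exactly the cones of $\Phi$ not contained in $B$. Each $C_w^0(I)$ is a face of $C_w(I)$, so it also belongs to $\Phi$.

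Conversely, let $F\subseteq B$ be a face of a chamber $C$, cut out by a linear form $\ell$ that is nonnegative on $C$. Choose finitely many generators $p$ of $C$, scaled so that $p_0\in\{0,-1\}$. Some generator has $p_0=-1$, since $C$ contains a generic weight. Let $c$ be the minimum of $\ell(p)$ over the generators with $p_0=-1$.

The form $v\mapsto\ell(v)+cv_0$ is nonnegative on $C$, vanishes at a generator outside $B$, and agrees with $\ell$ on $B$. It therefore cuts out a face $F'\not\subseteq B$ with $F'\cap B=F$. Then $F'=C_w(I)$ for some $w$, and $F=C_w^0(I)$. ∎

## 5. There is no state polyhedron in general

This section is not needed for the proof. Over a field, the Gröbner fan of a homogeneous polynomial ideal is the normal fan of its state polytope [BM], [S, Theorem 2.5], which makes the fan axioms automatic. One might hope to prove Theorem 1 in the same way. The following example rules this out. (Jensen's example [J] of a non-regular Gröbner fan comes from an inhomogeneous ideal over $\mathbb Q$.)

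**Proposition 4.** *Let $\mathfrak m=(x_1,\dots,x_4)$ and*
$$I=(x_1+x_3+x_4,\ x_2+x_3-x_4)+\mathfrak m^2\subseteq\mathbb Z[[t]][x_1,\dots,x_4].$$
*Then $\Sigma(I)$ is not the normal fan of a polyhedron.*

*Proof.* The elements of $I\cap S_1$ are the series $\sum t^a\ell_a$ with each $\ell_a$ in the lattice
$$\Lambda=\{px_1+qx_2+(p+q)x_3+(p-q)x_4:\ p,q\in\mathbb Z\}.$$
So for generic $u$, the ideal $I_u$ is generated by $\mathfrak m^2$ and the terms $\operatorname{in}_u\ell$ with $0\neq\ell\in\Lambda$.

Let $x_k$ be the heaviest and $x_l$ the second heaviest of $x_1,\dots,x_4$. Consider the map $\Lambda\to\mathbb Z^2$ given by the coefficients of $x_k$ and $x_l$.

- If $\{k,l\}\ne\{3,4\}$, the map is bijective. Hence $I_u=(x_k,x_l)+\mathfrak m^2$.
- If $\{k,l\}=\{3,4\}$, it is injective, and its image consists of the pairs of equal parity. Hence $I_u=(x_k,2x_l)+\mathfrak m^2$.

For $\{i,j,k,l\}=\{1,2,3,4\}$, put
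$$D_{kl}=\{w\in H:\min(w_k,w_l)\ge\max(w_i,w_j)\}.$$
By (3) there are seven chambers: the five cones $D_{kl}$ other than $D_{34}$, and the two halves into which the wall $w_3=w_4$ cuts $D_{34}$.

Suppose $\Sigma(I)$ is the normal fan of a polyhedron $Q$, and put $\varphi(w)=\max_{q\in Q}w\cdot q$ for $w\in H$. Then $\varphi$ is linear on each chamber. Moreover, $\varphi(v+w)=\varphi(v)+\varphi(w)$ holds only if $v$ and $w$ are maximized at a common point of $Q$, and hence lie in a common chamber.

Let $e_i$ be the unit weight vector of $x_i$, and let $e=e_1+\dots+e_4$. The five summands in the identity
$$e_k+e_l+e=(e-e_i)+(e-e_j)$$
all lie in $D_{kl}$. So the number
$$\delta_{kl}=\varphi(e_k)+\varphi(e_l)+\varphi(e)-\varphi(e-e_i)-\varphi(e-e_j)$$
vanishes for $\{k,l\}\ne\{3,4\}$. Its definition gives $\delta_{12}+\delta_{34}=\delta_{13}+\delta_{24}$, so $\delta_{34}=0$ as well.

The vectors $e_3+e_4$, $e$, $e-e_1$ and $e-e_2$ all lie on the wall in $D_{34}$, where $\varphi$ is linear. Hence
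$$0=\delta_{34}=\varphi(e_3)+\varphi(e_4)-\varphi(e_3+e_4).$$
So $e_3$ and $e_4$ lie in a common chamber. But $D_{34}$ is the only $D_{kl}$ that contains both, and they lie strictly on opposite sides of its wall. This is a contradiction. ∎
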